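\documentclass{llncs}

\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\spnewtheorem{oproblem}{Open Problem}{\bfseries}{\itshape}

\newcounter{ctrclaim}[theorem]
\newcounter{ctrcase}[theorem]
\newcommand{\clm}[1]{\medskip\refstepcounter{ctrclaim}\noindent{\bfseries Claim \thectrclaim. }{\itshape #1}\\}
\newcommand{\thmcase}[1]{\medskip\refstepcounter{ctrcase}\noindent{\bfseries Case \thectrcase. }{\itshape #1}\\}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\GI}{{\sf GI}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\DeclareMathOperator{\diamondgraph}{diamond}
\DeclareMathOperator{\gem}{gem}
\DeclareMathOperator{\paw}{paw}

\title{Graph Isomorphism for $(H_1,H_2)$-Free Graphs: A~Shorter Proof of the Almost Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

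\begin{abstract}
Bonamy, Bousquet, Dabrowski, Johnson, Paulusma and Pierron classified {\sc Graph Isomorphism} as polynomial-time solvable or \GI-complete on every class of $(H_1,H_2)$-free graphs, apart from six explicit cases.
We give a shorter proof of their classification.
The main step replaces their two algorithms, for $(\overline{2P_1+P_3},P_5)$-free graphs and for $(\overline{2P_1+P_3},P_2+P_3)$-free graphs, by a single algorithm that makes no use of clique-width.
It rests on the fact that a prime graph in either class that contains a~$K_5$ can be partitioned into a complete multipartite graph and a set that is a clique or independent.
We also shorten the hardness proofs and the proof that only six cases remain.
\end{abstract}

\section{Introduction}

The {\sc Graph Isomorphism} problem asks whether two input graphs are isomorphic.
Babai~\cite{Ba16} gave a quasi-polynomial-time algorithm for it, and the existence of a polynomial-time algorithm is a long-standing question.
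When the input is restricted to a class of graphs, one usually aims to show either that the problem becomes polynomial-time solvable or that it is {\em \GI-complete}, meaning that the unrestricted problem has a polynomial-time Turing reduction to it.

This aim has been pursued systematically for {\em hereditary} classes, that is, classes closed under taking induced subgraphs.
We write $H\ssi G$, and say that~$G$ {\em contains}~$H$, if~$H$ is isomorphic to an induced subgraph of~$G$.
A graph is {\em $(H_1,\ldots,H_p)$-free} if it contains none of $H_1,\ldots,H_p$.
For one forbidden graph the answer is classical.

\begin{theorem}[see~\cite{BC79,KS17}]\label{thm:one}
On $H$-free graphs, {\sc Graph Isomorphism} has a polynomial-time algorithm when $H\ssi P_4$, and it is \GI-complete for every other~$H$.
\end{theorem}

Kratsch and Schweitzer~\cite{KS17} began the study of two forbidden graphs, and Schweitzer~\cite{Sc17} settled all but finitely many pairs.
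Several further pairs are covered by bounds on clique-width, through a theorem of Grohe and Schweitzer.

\begin{theorem}[\cite{GS15}]\label{thm:cw}
{\sc Graph Isomorphism} has a polynomial-time algorithm on every class of bounded clique-width.
\end{theorem}

Building on this work, Bonamy et al.~\cite{BBDJPP21} obtained an explicit classification with six open cases.
Their proof adds three ingredients to the earlier results: two algorithms, three hardness reductions and an analysis of all pairs $(H_1,H_2)$.
The algorithms are the hardest part.
Both concern graphs that exclude the {\em crossed house} $\overline{2P_1+P_3}$, together with~$P_5$ or with $P_2+P_3$.
They have separate proofs, each of which bounds the clique-width in some configurations and treats the remaining ones by special reductions.
This raises the following question:

\begin{quote}
{\em Is there one elementary reason why both classes are tractable?}
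\end{quote}

\subsection*{Our Results}

We give such a reason, and use it in a new proof of the full classification (Theorems~\ref{thm:main} and~\ref{thm:open}).
All three ingredients are proved here, and no result of~\cite{BBDJPP21} is assumed.
The cases that were settled in earlier papers are quoted, as they are in~\cite{BBDJPP21}.

In Section~\ref{sec:poly} we treat the two tractable classes together.
As in~\cite{BBDJPP21}, we extend a~$K_5$ to a complete multipartite subgraph.
The difficult configurations in~\cite{BBDJPP21} are those in which at most two parts of this subgraph have neighbours outside it.
We first apply modular decomposition, and in a prime graph these configurations cannot occur: all parts but at most one have outside neighbours.
A short argument then shows that the rest of the graph is a clique or an independent set.
It serves both classes because its main claim finds a~$P_5$ and a $P_2+P_3$ at the same time.
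What remains is to compare some bipartite graphs.
The clique-width bounds, the use of Theorem~\ref{thm:cw} and the special reductions all disappear from this part of the proof.

In Section~\ref{sec:hard} we keep the three hardness constructions of~\cite{BBDJPP21} and verify them together, using vertex degrees as Schweitzer~\cite{Sc17} does for his simple path encodings.
In Section~\ref{sec:class} we prove the classification.
The analysis of all pairs, which takes six cases in~\cite{BBDJPP21}, becomes a lemma on forests and two short cases.

Several of our tools are borrowed.
The reduction to coloured prime graphs is well known; see~\cite{DER15,Sc17}.
Lemma~\ref{lem:partition} is from~\cite{BBDJPP21}, and the small forbidden configurations that we use also occur in the proofs there.
Graphs without a crossed house, which is also known as HVN, have been studied for colouring as well~\cite{CW25,Ma16,Xu22}; in particular, Chen and Wang~\cite{CW25} use a partition similar to that of Lemma~\ref{lem:partition}.

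\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
We write~$\overline G$ for the complement of~$G$, $G[S]$ for the subgraph induced by~$S$, $G+H$ for a disjoint union and~$rG$ for the disjoint union of~$r$ copies of~$G$.
Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is.
A component is {\em non-trivial} if it has an edge.
A graph is {\em complete multipartite} if its vertices can be partitioned into non-empty, pairwise complete independent sets, called its {\em parts}.
These are exactly the $(P_1+P_2)$-free graphs.

As usual, $P_t$ and~$K_t$ are the path and the complete graph on~$t$ vertices.
Subdividing one edge of the star~$K_{1,t}$ once gives~$K_{1,t}^+$, and subdividing it twice gives~$K_{1,t}^{++}$.
The tree~$S_{h,i,j}$ consists of three paths of lengths $h,i,j$ with a common end.
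Thus $K_{1,2}^{++}=P_5$ and $K_{1,3}^{++}=S_{1,1,3}$.
A forest is a {\em path star forest} if each component has at most one vertex of degree greater than~$2$, and a {\em linear forest} if each component is a path.
The $\paw$, $\diamondgraph$ and $\gem$ are the complements of $P_1+P_3$, $2P_1+P_2$ and $P_1+P_4$, respectively.
The crossed house $\overline{2P_1+P_3}$ is a~$K_4$ together with a vertex that has exactly two neighbours in it.
Equivalently, it is an edge that is complete to a $P_1+P_2$.

We use two known results.

\begin{lemma}[{\cite[Theorem~14 and Corollary~3]{Sc17}}]\label{lem:sch}
For each fixed~$t$, {\sc Graph Isomorphism} has polynomial-time algorithms on $(K_t,P_5)$-free graphs and on $(K_t,2K_{1,t})$-free graphs.
\end{lemma}

\begin{lemma}[\cite{Ol88}]\label{lem:paw}
Each component of a $\paw$-free graph is $K_3$-free or complete multipartite.
\end{lemma}

\subsection{Modular Decomposition}

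A set $M\subseteq V(G)$ is a {\em module} if each vertex outside~$M$ is complete or anti-complete to~$M$.
A graph on $n\geq4$ vertices is {\em prime} if it has no module~$M$ with $1<|M|<n$.
A prime graph is connected, is not complete multipartite, and has no two vertices with the same neighbourhood.

In a {\em coloured graph} every vertex carries a positive integer, and adjacent vertices may have the same colour.
{\sc Coloured Isomorphism} asks for an isomorphism that preserves colours.
We always renumber the colours of the two input graphs jointly, so that they are at most the total number of vertices.

\begin{lemma}[see~\cite{DER15,Sc17}]\label{lem:prime}
If {\sc Coloured Isomorphism} is polynomial-time solvable on the prime graphs of a hereditary class, then it is polynomial-time solvable on the whole class.
\end{lemma}

\begin{proof}
Let~$G$ have at least two vertices.
Consider the components of~$G$ if~$G$ is disconnected, the components of~$\overline G$ if~$\overline G$ is disconnected, and the maximal modules other than~$V(G)$ otherwise.
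By Gallai's theorem~\cite{Ga67}, these modules partition~$V(G)$, and choosing one vertex from each induces a graph, the {\em quotient}, that is edgeless, complete or prime.
The partition is respected by isomorphisms and can be computed in polynomial time~\cite{MS99}.

Partition both input graphs recursively, which produces linearly many sets.
In order of increasing size, we group these sets by the isomorphism type of the coloured graphs they induce.
Single vertices are compared by colour.
Two larger sets have the same type exactly when their quotients are isomorphic, where each vertex of a quotient is coloured by the type of its module.
This is trivial to test for edgeless or complete quotients, and a prime quotient belongs to the class.\qed
\end{proof}

\section{The Polynomial-Time Results}\label{sec:poly}

Let~${\cal C}$ be the class of $\overline{2P_1+P_3}$-free graphs that are $P_5$-free or $(P_2+P_3)$-free.
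Let~${\cal B}$ be the class of $K_5$-free graphs that are $P_5$-free or $(P_2+P_3)$-free.
Both classes are hereditary.
We will reduce isomorphism on~${\cal C}$ to isomorphism on~${\cal B}$, so we begin by adding colours to Lemma~\ref{lem:sch}.

\begin{lemma}\label{lem:small}
{\sc Coloured Isomorphism} is polynomial-time solvable on~${\cal B}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prime}, we may assume that the input graphs are prime.
We reject unless both are $P_5$-free or both are $(P_2+P_3)$-free.
In each case we encode a coloured graph $(G,c)$ by an uncoloured graph and apply Lemma~\ref{lem:sch}.

In the $P_5$-free case, replace each vertex~$v$ by an independent set of~$c(v)$ copies of~$v$.
The result is $(K_5,P_5)$-free, since no two vertices of~$K_5$ or of~$P_5$ have the same neighbourhood.
As~$G$ is prime, grouping the vertices with equal neighbourhoods recovers $(G,c)$.

In the $(P_2+P_3)$-free case, attach to each vertex~$v$ three pendant paths with~$c(v)$ new vertices each.
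The old vertices are those of degree at least~$3$, so we can again recover $(G,c)$.
No~$K_5$ is created.
In an induced $2K_{1,5}$, each star would have an old centre and at least two old leaves, so~$G$ would contain $2P_3$ and hence $P_2+P_3$.
The result is therefore $(K_5,2K_{1,5})$-free.\qed
\end{proof}

\begin{lemma}[\cite{BBDJPP21}]\label{lem:partition}
Let~$K$ be a clique of size~$5$ in a $\overline{2P_1+P_3}$-free graph~$G$.
Let~$L$ be the set of vertices with at least four neighbours in~$K$, and let $D=V(G)\setminus L$.
Then $K\subseteq L$, the graph~$G[L]$ is complete multipartite, and each vertex of~$D$ has neighbours in at most one of its parts.
\end{lemma}

\begin{proof}
Clearly $K\subseteq L$.
Any three vertices of~$L$ have two common neighbours in~$K$, so they cannot induce $P_1+P_2$.
Hence~$G[L]$ is complete multipartite.

A vertex $v\in D$ has two non-neighbours in~$K$, so it has at most one neighbour in~$K$.
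Suppose that~$v$ has neighbours $a,a'$ in different parts.
At least three vertices of~$K$ lie outside these two parts, and two of them, say $k,k'$, are not adjacent to~$v$.
Then $\{v,a,a',k,k'\}$ induces a crossed house, a contradiction.\qed
\end{proof}

In the setting of Lemma~\ref{lem:partition}, let $A_1,\ldots,A_p$ be the parts of~$G[L]$.
The vertices of~$K$ lie in five different parts, so $p\geq5$.
For $i\geq1$, let~$N_i$ be the set of vertices of~$D$ with a neighbour in~$A_i$.
Put $N=N_1\cup\cdots\cup N_p$, $N_0=D\setminus N$ and $A_0=\emptyset$.
The sets $N_0,\ldots,N_p$ are disjoint, and~$N_i$ is anti-complete to $L\setminus A_i$ for every $i\geq0$.

\begin{theorem}\label{thm:structure}
Let $G\in{\cal C}$ be prime and let~$K$ be a clique of size~$5$ in~$G$.
Then at least four of $N_1,\ldots,N_p$ are non-empty, and~$D$ is a clique or an independent set.
\end{theorem}

\begin{proof}
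The union of the parts~$A_i$ with $N_i=\emptyset$ is a module.
It is not all of~$V(G)$, since~$G$ is not complete multipartite, so it has at most one vertex.
As $p\geq5$, this proves the first assertion.
For the second we need two claims.

\clm{\label{clm:edge}Let $w\in N_j$ with $j\geq1$, and let $u,v\in D\setminus N_j$ be adjacent. If some vertex of $L\cup\{w\}$ is adjacent to exactly one of $u,v$, then~$w$ is adjacent to both.}
Let $a\in A_j$ be a neighbour of~$w$.
Choose distinct $k,k'\in K$ outside the at most three parts in which $u,v,w$ have neighbours.
Suppose that~$w$ is adjacent to exactly one of $u,v$, say~$v$.
Then $uvwak$ is an induced~$P_5$ and $\{k,k',u,v,w\}$ induces $P_2+P_3$, contrary to $G\in{\cal C}$.
Suppose that~$w$ is adjacent to neither.
Then some $b\in L$ is adjacent to exactly one of them, say~$v$, and $b\notin A_j$.
Now $uvbaw$ is an induced~$P_5$ and $\{u,v,w,a,k\}$ induces $P_2+P_3$, again a contradiction.\dia

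\clm{\label{clm:spread}Let $i\geq0$. If $x\in N_i$ has a neighbour in $D\setminus N_i$, then~$x$ is complete to $N\setminus N_i$.}
Let $y\in N_\ell$ be a neighbour of~$x$, where $\ell\neq i$.
Then~$x$ and~$y$ have different neighbourhoods in~$L$, so~$x$ is complete to $N\setminus(N_i\cup N_\ell)$ by Claim~\ref{clm:edge}.
This set is non-empty by the first assertion; say it has a vertex $y'\in N_m$.
Using~$y'$ in place of~$y$ shows that~$x$ is also complete to $N\setminus(N_i\cup N_m)$.
The two sets cover $N\setminus N_i$.\dia

\medskip
\noindent
Assume that~$D$ is not independent.
We show first that $N_0,\ldots,N_p$ are pairwise complete.
A non-trivial component of~$G[D]$ is not a module of~$G$, so it has an edge~$uv$ whose ends have different neighbourhoods in~$L$.
Choose $j\geq1$ such that~$N_j$ is non-empty and contains neither~$u$ nor~$v$, and let $w\in N_j$.
By Claim~\ref{clm:edge}, $w$ is adjacent to~$u$, so by Claim~\ref{clm:spread} it is complete to $N\setminus N_j$.
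Claim~\ref{clm:spread} therefore applies to every vertex of $N\setminus N_j$.
In particular these vertices are complete to~$N_j$, and so $N_1,\ldots,N_p$ are pairwise complete.
Since~$G$ is connected, each component of~$G[N_0]$ has a neighbour in~$N$, and by Claim~\ref{clm:edge} this neighbour is complete to the component.
Hence~$N_0$ is complete to~$N$ by Claim~\ref{clm:spread}.

It remains to show that each~$N_i$, $i\geq0$, is a clique.
Suppose that $x,x'\in N_i$ are distinct and non-adjacent, and let $w\in N\setminus N_i$.
The path $xwx'$ is anti-complete to two vertices of~$K$, so~$G$ contains $P_2+P_3$.
The set~$N_i$ is complete to $D\setminus N_i$ and anti-complete to $L\setminus A_i$, but it is not a module.
Hence some $y\in N_i$ has a non-neighbour $a'\in A_i$, and in particular $i\geq1$.
Let $a\in A_i$ be a neighbour of~$y$, and let $k\in K\setminus A_i$ be a non-neighbour of~$w$.
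Then $wyaka'$ is an induced~$P_5$, contrary to $G\in{\cal C}$.\qed
\end{proof}

\begin{theorem}\label{thm:poly}
{\sc Coloured Isomorphism} is polynomial-time solvable on~${\cal C}$.
In particular, {\sc Graph Isomorphism} is polynomial-time solvable on $(\overline{2P_1+P_3},P_5)$-free graphs and on $(\overline{2P_1+P_3},P_2+P_3)$-free graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prime}, it suffices to compare two coloured prime graphs $G,G'\in{\cal C}$.
If both are $K_5$-free, we use Lemma~\ref{lem:small}, and if exactly one is, we reject.
Otherwise, fix a clique~$K$ of size~$5$ in~$G$.
For $0\leq i\leq p$, the {\em piece}~$G_i$ is the bipartite graph on $A_i\cup N_i$ formed by the edges of~$G$ between~$A_i$ and~$N_i$.
The colour of a vertex in a piece records its colour in~$G$ and whether it lies in~$L$.

Every piece belongs to~${\cal B}$.
Indeed, if~$D$ is independent, then~$G_i$ is a bipartite induced subgraph of~$G$.
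If not, then by Theorem~\ref{thm:structure} the set~$D$ is a clique in which each vertex of~$A_i$ has at least three non-neighbours.
As there is no crossed house, each vertex of~$A_i$ has at most one neighbour in~$D$.
Every component of~$G_i$ is then a star or a single vertex, so~$G_i$ is $(K_5,P_5)$-free.

Let~$K'$ be a clique of size~$5$ in~$G'$, and use it to define $L'$, $D'$ and the pieces of~$G'$.
There is an isomorphism from~$G$ to~$G'$ that maps~$L$ onto~$L'$ if and only if
\begin{enumerate}[(a)]
\item $D$ and~$D'$ are both cliques or both independent, and
\item the pieces of~$G$ can be matched bijectively to isomorphic pieces of~$G'$.
\end{enumerate}
The conditions are necessary, because such an isomorphism maps parts to parts.
Conversely, take the union of the isomorphisms between matched pieces.
It preserves adjacency within~$D$ by~(a).
It preserves adjacency within~$L$, since two vertices of~$L$ are adjacent exactly when they are in different pieces.
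It preserves adjacency between~$L$ and~$D$, since every edge between these sets lies in a piece.

Lemma~\ref{lem:small} lets us test~(b) in polynomial time.
An isomorphism from~$G$ to~$G'$ maps~$K$ onto some~$K'$, and then it maps~$L$ onto~$L'$.
We therefore test~(a) and~(b) for each of the at most $|V(G')|^5$ choices of~$K'$.\qed
\end{proof}

\section{The \GI-complete Results}\label{sec:hard}

The three constructions in the next proof are those of~\cite{BBDJPP21}.

\begin{theorem}\label{thm:hard}
{\sc Graph Isomorphism} is \GI-complete on each of the classes of $(\diamondgraph,2P_3)$-free, $(\diamondgraph,P_6)$-free and $(\gem,P_1+2P_2)$-free graphs.
\end{theorem}

\begin{proof}
Adding four vertices, each adjacent to all other vertices, reduces the general problem to graphs of minimum degree at least~$3$.
Let $G=(V,E)$ be such a graph, with~$n$ vertices and $m>n$ edges.
Let $I=\{(v,e) \mid v\in e\in E\}$ be its set of incidences.
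For each class we construct a graph~$q_j(G)$ in that class, in polynomial time and without making any choices.
It then suffices to recover~$G$, up to isomorphism, from the unlabelled graph~$q_j(G)$.

\medskip
\noindent
The graph~$q_1(G)$ has vertex set $V\cup I$.
The set~$V$ is a clique, and for each edge $e=vw$ of~$G$ we add the path $v,(v,e),(w,e),w$.
No vertex of~$I$ lies in a triangle, so a diamond would lie inside the clique~$V$, which is impossible.
Since~$I$ induces a matching, every~$P_3$ meets~$V$, so there is no induced~$2P_3$.
The vertices of degree~$2$ are those of~$I$, and the paths through~$I$ give the edges of~$G$.

\medskip
\noindent
The graph~$q_2(G)$ has vertex set $V\cup E\cup I$.
We make~$V$ complete to~$E$ and join each $(v,e)\in I$ to~$v$ and to~$e$.
The triangles are the sets $\{v,e,(v,e)\}$.
No two of them share an edge, so there is no diamond.
A vertex of~$I$ has two neighbours, and they are adjacent.
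The four inner vertices of an induced~$P_6$ would therefore lie in $V\cup E$, which induces a $P_4$-free graph.
The degrees are~$2$ on~$I$, $n+2$ on~$E$ and at least $m+3$ on~$V$, so they identify the three sets.
The triangles then give the incidences of~$G$.

\medskip
\noindent
The graph~$q_3(G)$ has two {\em sides}, $I$ and a copy~$I'$ of~$I$, and a perfect matching joins each incidence to its copy.
Two incidences are adjacent in~$I$ if their vertices differ, and adjacent in~$I'$ if their edges differ.
Each side induces a complete multipartite graph, and so is $(P_1+P_2)$-free.
No matching edge is in a triangle, whereas the gem is connected and has every edge in a triangle.
A gem would thus lie in one side, but it contains $P_1+P_2$.
Now consider an induced $P_1+2P_2$.
If one of its edges lay within a side, then the other three vertices would lie in the other side and induce $P_1+P_2$ there.
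So both are matching edges.
They then come from two distinct incidences with the same vertex and the same edge, which is absurd.
Finally, the degrees are $2m-1$ on~$I'$ and at most $2m-2$ on~$I$, so they identify the sides.
The parts of~$I$ correspond to the vertices of~$G$, the parts of~$I'$ to its edges, and the matching gives the incidences.\qed
\end{proof}

\section{Classifying {\sc Graph Isomorphism} for $(H_1,H_2)$-free Graphs}\label{sec:class}

Following~\cite{BBDJPP21}, two classes defined by pairs of forbidden graphs are {\em equivalent} if one unordered pair can be turned into the other by repeatedly complementing both graphs or exchanging~$K_3$ and the $\paw$.
{\sc Graph Isomorphism} has the same complexity on equivalent classes.
This is clear for complementation.
For the exchange it follows from Lemma~\ref{lem:paw}, as graphs can be compared component by component and complete multipartite graphs by the sizes of their parts.

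Let ${\cal G}(F,H)$ denote the class of $(\overline F,H)$-free graphs.
Then ${\cal G}(F,H)={\cal G}(\overline H,\overline F)$, and this class is equivalent to ${\cal G}(H,F)$.
We may also exchange~$3P_1$ and $P_1+P_3$ in either position.
Below is the classification of~\cite{BBDJPP21}, with $F=\overline{H_1}$ and $H=H_2$.

\begin{theorem}\label{thm:main}
Consider a class that is equivalent to ${\cal G}(F,H)$.
\begin{enumerate}
\item {\sc Graph Isomorphism} is polynomial-time solvable on this class if, for some $t\geq1$, one of these conditions holds:
\begin{enumerate}[(i)]
\item $F\ssi P_4$ or $H\ssi P_4$;
\item $F,H\ssi K_{1,t}+P_1$;
\item $F,H\ssi tP_1+P_3$;
\item $F\ssi tP_1$ and $H\ssi 2K_{1,t}$, $K_{1,t}^+$ or~$P_5$;
\item $F\ssi P_1+P_3$ and $H\ssi P_2+P_4$, $P_6$, $S_{1,2,2}$ or $K_{1,t}^{++}+P_1$;
\item $F\ssi 2P_1+P_2$ and $H\ssi P_1+2P_2$;
\item $F\ssi P_1+P_4$ and $H\ssi P_1+P_4$ or~$P_5$;
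\item $F\ssi 2P_1+P_3$ and $H\ssi P_2+P_3$ or~$P_5$.
\end{enumerate}
\item {\sc Graph Isomorphism} is \GI-complete on this class if one of these conditions holds:
\begin{enumerate}[(i)]
\item neither~$\overline F$ nor~$H$ is a path star forest;
\item neither~$F$ nor~$\overline H$ is a path star forest;
\item $F\si 3P_1$ and $H\si 2P_1+2P_2$, $P_1+2P_3$, $2P_1+P_4$ or~$3P_2$;
\item $F\si 4P_1$ and $H\si K_{1,4}^{++}$, $P_1+2P_2$ or $P_1+P_4$;
\item $F\si 5P_1$ and $H\si K_{1,3}^{++}$;
\item $F\si 2P_2$ and $H\si K_{1,3}$, $3P_1+P_2$ or~$2P_2$;
\item $F\si 2P_1+P_2$ and $H\si K_{1,3}$, $P_2+P_4$, $2P_3$ or~$P_6$;
\item $F\si P_1+P_4$ and $H\si P_1+2P_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:poly} gives~1(viii).
Theorem~\ref{thm:hard} gives~2(viii) and the entries~$2P_3$ and~$P_6$ of~2(vii).
Every other entry comes from earlier work, for which we use the same theorem numbers as~\cite{BBDJPP21}.

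Statement~1(i) follows from Theorem~\ref{thm:one}, and~1(ii) and~1(iii) from~\cite[Theorem~4]{KS17}.
Statement~1(iv) is Lemma~\ref{lem:sch} together with~\cite[Theorem~16]{Sc17}, which treats $(K_t,K_{1,t}^+)$-free graphs.
The last entry of~1(v) follows from~\cite[Theorem~15]{Sc17}, which treats $(K_3,K_{1,t}^{++}+P_1)$-free graphs.
The rest of 1(v)--(vii) follows from Theorem~\ref{thm:cw}, since clique-width is bounded when the forbidden pair is $(K_3,P_2+P_4)$~\cite{DLP20}, $(K_3,P_6)$~\cite{BKM06}, $(K_3,S_{1,2,2})$ or $(\diamondgraph,P_1+2P_2)$~\cite{DDP17}, $(\gem,P_1+P_4)$~\cite{BLM04} or $(\gem,P_5)$~\cite{BLM05}.

Statement~2(i) is~\cite[Lemma~2]{KS17}, and~2(ii) is its complementary form.
In~2(iii), the entry $P_1+2P_3$ is from~\cite[Theorem~6]{Sc17} and the others are from~\cite[Lemma~5]{KS17}.
In~2(iv), the entry $P_1+P_4$ is from~\cite[Theorem~3]{KS17} and the others are from~\cite[Theorem~5]{Sc17}.
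Statement~2(v) is~\cite[Theorem~7]{Sc17}, and~2(vi) follows from~\cite[Lemmas~6 and~9]{KS17}.
In~2(vii), the entry~$K_{1,3}$ is from~\cite[Lemma~9]{KS17} and the entry $P_2+P_4$ is from~\cite[Theorem~3]{DHP19}.\qed
\end{proof}

Call a class {\em covered} if Theorem~\ref{thm:main} applies to it.
The following six classes are left open in~\cite{BBDJPP21}.

\begin{oproblem}[\cite{BBDJPP21}]\label{op}
Determine the complexity of {\sc Graph Isomorphism} on ${\cal G}(F,H)$ when
\begin{enumerate}[(i)]
\item $F=3P_1$ and $H\in\{P_7,S_{1,2,3}\}$;
\item $F=4P_1$ and $H=S_{1,1,3}$;
\item $F=2P_1+P_2$ and $H\in\{P_1+P_2+P_3,P_1+P_5\}$;
\item $F=P_1+P_4$ and $H=P_2+P_3$.
\end{enumerate}
\end{oproblem}

To show that there are no others, we first describe the forests that avoid~2(iii).

\begin{lemma}\label{lem:forest}
Let~$H$ be a $(2P_1+2P_2,P_1+2P_3,2P_1+P_4,3P_2)$-free path star forest.
Then $H\ssi2K_{1,t}$ or $H\ssi K_{1,t}^{++}+P_1$ for some~$t$, or~$H$ is one of $P_2+P_4$, $P_6$, $P_7$, $S_{1,2,2}$ and~$S_{1,2,3}$.
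Moreover, if~$H$ is $(P_4,P_1+2P_2)$-free, then $H\ssi2K_{1,t}$ for some~$t$.
\end{lemma}

\begin{proof}
First let~$H$ be $P_4$-free, so that its non-trivial components are stars.
If there is at most one of these, or if~$H$ has only two components, then $H\ssi2K_{1,t}$ for some~$t$.
Otherwise~$H$ contains $P_1+2P_2$.
As~$H$ is $(3P_2,2P_1+2P_2,P_1+2P_3)$-free, we then have $H=K_{1,k}+P_2+P_1\ssi K_{1,k+1}^{++}+P_1$ for some~$k$.

Now let~$C$ be a component that contains~$P_4$.
Suppose that~$C$ is a path.
The vertices anti-complete to its first four vertices form a clique, as~$H$ is $(2P_1+P_4)$-free.
Hence $H\ssi P_1+P_5=K_{1,2}^{++}+P_1$, or~$H$ is $P_6$, $P_7$, $P_2+P_4$ or $P_2+P_5$.
The last of these contains~$3P_2$.

Finally, suppose that~$C$ has a vertex~$c$ of degree at least~$3$.
Then $C-c$ consists of at least three paths, one of which is non-trivial.
As~$H$ is $(2P_1+P_4)$-free, each of these paths has at most three vertices and~$H$ has at most one isolated vertex.
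So if $H-c$ has only one non-trivial component, then $H\ssi K_{1,t}^{++}+P_1$ for some~$t$.
Otherwise $H-c$, being $(2P_1+2P_2,3P_2)$-free, has exactly three components, one of them trivial.
Then $H=S_{1,j,k}$ with $2\leq j\leq k\leq3$, and $j=2$ because~$H$ is $(P_1+2P_3)$-free.\qed
\end{proof}

\begin{theorem}\label{thm:open}
A class defined by two forbidden induced subgraphs fails to be covered exactly when it is equivalent to one of the six classes in Open Problem~\ref{op}.
\end{theorem}

\begin{proof}
Suppose that ${\cal G}(F,H)$ is not covered.
We start with a normalization from~\cite{KS17}.
By~1(i), neither~$F$ nor~$H$ is contained in~$P_4$.
If an $n$-vertex graph and its complement are both forests, then $\binom n2\leq2(n-1)$, so $n\leq4$, and the graph is easily seen to be contained in~$P_4$.
Hence~2(i) and~2(ii) imply that either~$F$ and~$H$, or~$\overline F$ and~$\overline H$, are both path star forests.
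As ${\cal G}(F,H)={\cal G}(\overline H,\overline F)$, we may assume the former.
We replace any occurrence of $P_1+P_3$ by~$3P_1$.
Recall that~$F$ and~$H$ may be interchanged.

\thmcase{One of the two forests has no edges.}
Say $F=sP_1$, where $s\geq3$.
By~2(iii), Lemma~\ref{lem:forest} applies to~$H$, and by~1(iv) no~$2K_{1,t}$ contains~$H$.
If $s=3$, then~1(v) leaves only $H=P_7$ and $H=S_{1,2,3}$.

Let $s\geq4$.
By~2(iv), $H$ is $(P_1+2P_2,P_1+P_4)$-free.
The five exceptional graphs of Lemma~\ref{lem:forest} all contain $P_1+P_4$, so~$H$ is contained in some $K_{1,t}^{++}+P_1$.
By the last assertion of that lemma, $H$ contains~$P_4$, and so it is connected.
Thus~$H$ is~$K_{1,t}^+$ or~$K_{1,t}^{++}$ for some $t\geq2$.
Now~1(iv) and~2(iv) leave only $H=K_{1,3}^{++}=S_{1,1,3}$, and~2(v) gives $s=4$.

\thmcase{Both forests have an edge.}
By the normalization, neither forest is contained in $P_1+P_3$.
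Suppose that one of them, say~$H$, is $(2P_2,2P_1+P_2)$-free.
Then~$H$ is $P_4$-free, because a~$P_4$ and a fifth vertex of a forest induce $P_5$, $S_{1,1,2}$ or $P_1+P_4$, each of which contains~$2P_2$ or $2P_1+P_2$.
So~$H$ is a star with at most one additional isolated vertex, and it contains~$K_{1,3}$ since $H\not\ssi P_1+P_3$.
By~2(vi) and~2(vii), $F$ is $(2P_2,2P_1+P_2)$-free too.
It therefore has the same form, and~1(ii) applies, a contradiction.

Hence each forest contains~$2P_2$ or $2P_1+P_2$.
By~2(vi) and~2(vii), both are then $K_{1,3}$-free, that is, linear forests.
By~2(vi) we may assume that~$F$ is $2P_2$-free.
So~$F$ contains $2P_1+P_2$ and has the form $rP_1+P_k$ with $2\leq k\leq4$.
If~$H$ is also $2P_2$-free, then it has this form as well, and by~1(iii) one of the two forests contains $P_1+P_4$.
We may therefore assume that~$H$ contains~$2P_2$ or $P_1+P_4$.

Now~2(vi) or~2(iv), respectively, shows that~$F$ is $(3P_1+P_2)$-free, so it is one of the three row labels in Table~\ref{tab}.
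By~2(iii) and~2(vii), $H$ is $(P_6,P_2+P_4,2P_1+P_4,3P_2,2P_3,2P_1+2P_2)$-free.
If~$H$ contains~$P_4$, it is thus $P_1+P_4$, $P_5$ or $P_1+P_5$.
If not, it is~$2P_2$ or $P_2+P_3$ with at most one additional isolated vertex.
These are the column labels in Table~\ref{tab}, and the entries marked open are the last three classes of Open Problem~\ref{op}.

\begin{table}[t]
\caption{\label{tab}The statement of Theorem~\ref{thm:main} that covers each remaining pair.}
\centering
\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|ccccc}
$F\,\backslash\,H$ & $P_1+P_4$ & $2P_2$, $P_5$ & $P_2+P_3$ & $P_1+2P_2$ & $P_1+P_2+P_3$, $P_1+P_5$\\
\hline
$2P_1+P_2$ & 1(vii) & 1(viii) & 1(viii) & 1(vi)   & open\\
$2P_1+P_3$ & 2(iv)  & 1(viii) & 1(viii) & 2(iv)   & 2(iv)\\
$P_1+P_4$  & 1(vii) & 1(vii)  & open    & 2(viii) & 2(viii)
\end{tabular}
\end{table}

\medskip
\noindent
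Conversely, let $(F,H)$ be a pair from Open Problem~\ref{op}, where we also allow $P_1+P_3$ in place of~$3P_1$.
We must check $(F,H)$, $(H,F)$ and the complements of these two pairs.
Statements~1(i), 2(i) and~2(ii) clearly fail for all of them.
For the complemented pairs, the rest of Statement~1 fails because $\overline F$ and~$\overline H$ contain triangles, and the rest of Statement~2 fails because they are $(3P_1,2P_2)$-free.

Consider the graphs named in 1(ii)--(viii).
None contains~$P_7$ or~$S_{1,2,3}$.
Only $K_{1,t}^{++}+P_1$ contains $S_{1,1,3}$, $P_1+P_2+P_3$ or $P_1+P_5$, and this would require the other forest to be contained in $P_1+P_3$.
Only graphs in~1(v) and~1(vii) contain $P_1+P_4$, and this would require $P_2+P_3$ to be contained in $P_1+P_3$, $P_1+P_4$ or~$P_5$.
So Statement~1 fails.

Finally, consider 2(iii)--(viii).
Our graphs~$F$ contain none of the right-hand graphs there, except when $F=P_1+P_4$; in that case~2(iv) fails because $P_2+P_3$ is $4P_1$-free.
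Hence only the order $(F,H)$ matters, and for it~2(v) and~2(vi) fail because~$F$ is $(5P_1,2P_2)$-free.
None of the six graphs~$H$ contains a right-hand graph of~2(iii).
The remaining checks are that $S_{1,1,3}$ contains none from~2(iv), that $P_1+P_2+P_3$, $P_1+P_5$ and $P_2+P_3$ contain none from~2(vii), and that $P_2+P_3$ does not contain $P_1+2P_2$.
Each is immediate.\qed
\end{proof}

\section{Conclusions}

We have reproved the classification of~\cite{BBDJPP21}, with its two algorithms replaced by one that follows from the structure of prime graphs.
The six cases of Open Problem~\ref{op} are not settled here.

Bonamy et al.\ also proved that $(\gem,P_1+2P_2)$-free graphs have unbounded clique-width, and this too can be read off from Section~\ref{sec:hard}.
Complementing each side of~$q_3(K_n)$ gives the line graph of the graph obtained from~$K_n$ by subdividing every edge three times.
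The line graphs of a class of unbounded treewidth have unbounded clique-width~\cite{GW07}, and complementing a bounded number of induced subgraphs does not affect boundedness of clique-width~\cite{KLM09}.
Hence the graphs~$q_3(K_n)$ have unbounded clique-width.

\end{document}
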